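# Exact normal mode description of heat capacity: solid, liquid, and gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Normal mode theories of liquid heat capacity assign an energy to each mode by assumption, and it has not been known whether the frequencies contain enough information for an exact theory. We prove that they do. For Morse, Buckingham, Yukawa, Tang–Toennies and related interactions, the instantaneous normal mode frequencies determine almost every configuration of any number of atoms. The same holds for general many-body potentials after an arbitrarily small generic perturbation. We use this to construct an instability parameter, from frequency statistics alone, that turns the phenomenological formula of Moon *et al.* into an identity at every temperature and density, with anharmonicity included. For large systems with a hard core, a frequency resolution independent of system size suffices for any prescribed accuracy.

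---

The usefulness of a liquid as a coolant or heat store depends on its heat capacity. In a harmonic crystal this quantity follows from the vibrational frequencies. A liquid has no fixed structure to expand about, but the dynamical matrix of any snapshot can still be diagonalized. How much thermodynamics these instantaneous normal modes (INMs) contain is a long-standing question [1,2].

Earlier work approached liquids from the two neighboring phases. From the solid side, phonon theory removes the potential energy of slow shear waves [3], and it has recently been refined by treating them as overdamped [4]. A related theory inserts a model INM spectrum into the harmonic formula [5]. The two-phase model adds a gas component by splitting the velocity autocorrelation spectrum [6], and its latest extension introduces a third component for caged motion [7]. These theories are often accurate, but each postulates the weights of its modes and none has a controlled error.

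Moon, Thébaud, Lindsay, and Egami [8] covered all three phases with one expression,

$$
C_V=3Nk_B-\tfrac32Nk_B\left(\mathrm{IP}+T\,\frac{d\,\mathrm{IP}}{dT}\right).\tag{1}
$$

Their instability parameter IP is built from the number $N_i$ of imaginary modes. The choice $N_i/(3N-N_i)$ reproduces simulations of argon, silicon, and iron within 5%. However, it neglects anharmonicity and reaches about 1.1, rather than 1, in the dilute gas. No function of the mode count can make Eq. (1) exact in general. For example, two atoms with an exponential repulsion always have $N_i=2$, although their heat capacity depends on temperature.

In this work, we show that the full list of frequencies is sufficient. We first prove that it determines the potential energy of a snapshot. We then obtain the exact instability parameter, a variational principle for $C_V$, and a finite-resolution version valid in the thermodynamic limit. All results are analytical, and the longer proofs are given in the Supplementary Materials.

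We consider $N\ge5$ identical classical atoms of unit mass in a bounded container with hard walls. A hard core is allowed, and the potential energy $U$ is bounded below. The spectrum $\Lambda$ is the ordered list of the $3N$ eigenvalues $\omega^2$ of the Hessian $H$ of $U$. We treat two classes of interactions.

Class (a) consists of the pair potentials

$$
u(r)=\sum_{k=0}^{K}A_k(r)\,e^{-k\kappa r},\qquad K\ge1,\quad \kappa>0,\quad A_K\not\equiv0,\tag{2}
$$

where the $A_k$ are real rational functions without poles at $r>0$. It contains the Morse, Born–Mayer, Buckingham, Yukawa, and Tang–Toennies potentials. It also contains the Lennard-Jones potential plus an exponential of any nonzero amplitude.

Class (b) starts from any many-body potential that is invariant under isometries and relabeling and is $C^3$ on an open set of full measure. The three models of Ref. [8] are examples. We add a smooth pair term of arbitrarily small size, drawn once from the distribution in Sec. IV. Statements about this class hold for almost every draw.

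A configuration has $3N-6$ shape coordinates. Away from mechanical equilibrium, however, rotations are not zero modes, so there are $3N-3$ nontrivial frequencies. This surplus leads to uniqueness.

**Result 1.** *In classes (a) and (b) there is a set of configurations of zero volume, outside which any two configurations with the same spectrum differ only by an isometry and a relabeling. In particular, $U=\mathcal U(\Lambda)$ almost everywhere, with a function $\mathcal U$ that is independent of the temperature and the container.*

Sadeghi *et al.* [9] proposed Hessian eigenvalues as a structural fingerprint on the basis of the same counting. They assumed both maximal Jacobian rank and uniqueness, and tested the latter numerically. O'Hara [10] recovered generic finite metric spaces from the spectra of an exponential kernel, using all dilations of the space. Result 1 needs only one spectrum. Counting does not prove it, because distant families of configurations could have identical spectra. In class (a) we exclude such families with Ax's transcendence theorem [11].

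We now turn to thermodynamics. Let $P_T$ be the canonical distribution of $\Lambda$. Let $P_\infty$ be its distribution for atoms placed at random in the same container, which is the gas limit at the same density. Define

$$
\mathcal L_T(\Lambda)=\ln\frac{dP_T}{dP_\infty}(\Lambda),\qquad
\mathrm{IP}_*=1-\frac{2}{3N}\Big[\sup\mathcal L_T-\langle\mathcal L_T\rangle\Big].\tag{3}
$$

Here the supremum ignores sets of zero probability, and the average is taken at $T$. The function $\mathcal L_T$ measures how much more likely a spectrum is at $T$ than in the gas. The definition uses no energies, forces, eigenvectors, or fitting parameters.

**Result 2.** *In classes (a) and (b), Eq. (1) with $\mathrm{IP}=\mathrm{IP}_*$ is exact at every temperature and density. Moreover,*

$$
C_V-\tfrac32Nk_B=k_B\operatorname{Var}\mathcal L_T
=\sup_\Theta\;k_BT^2\,\frac{(d\langle\Theta\rangle/dT)^2}{\operatorname{Var}\Theta},\tag{4}
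$$

*where $\Theta$ ranges over bounded, temperature-independent functions of the spectrum with nonzero variance.*

To prove this, write $\beta=1/k_BT$ and $Z=\langle e^{-\beta U}\rangle_\infty$. Relative to random placement, a configuration has weight $e^{-\beta U}/Z$. By Result 1 this weight is a function of $\Lambda$, so it is unchanged when we pass from configurations to spectra:

$$
\mathcal L_T=-\beta\,\mathcal U(\Lambda)-\ln Z.\tag{5}
$$

The bracket in Eq. (3) is therefore $\beta(\langle U\rangle-U_0)$, where $U_0$ is the essential infimum of $U$. The total energy becomes

$$
E=U_0+3Nk_BT-\tfrac32Nk_BT\,\mathrm{IP}_*,
$$

and its temperature derivative is Eq. (1).

The first equality in Eq. (4) follows from $C_V-\frac32Nk_B=k_B\beta^2\operatorname{Var}U$. For the second, use $d\langle\Theta\rangle/dT=\operatorname{Cov}(\Theta,U)/k_BT^2$. The expression under the supremum is then $R^2(C_V-\frac32Nk_B)$, where $R$ is the correlation coefficient of $\Theta$ and $U$. Truncations of $\mathcal U$ bring $R^2$ arbitrarily close to one, which completes the proof.

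The role of energy as a sufficient statistic for temperature is classical [12], and the covariance inequality is familiar in glass physics [13]. The new step is that the frequencies retain all of this information. Equation (5) also gives the exact excess entropy relative to $T=\infty$, namely $-k_B\langle\mathcal L_T\rangle$.

The parameter $\mathrm{IP}_*$ has the limits sought in Ref. [8]. It never exceeds one, and it tends to one as $T\to\infty$. For a free crystallite with a nondegenerate minimum, it tends to $2/N$ as $T\to0$, so that only the six rigid motions count as gas-like. It becomes negative when anharmonicity or latent heat raises $E-U_0$ above $3Nk_BT$, which a mode count cannot describe.

Equation (4) also organizes approximations. Every trial function gives a lower bound on $C_V$, for any potential and boundary conditions. Taking $\Theta=N_i$ gives a rigorous counterpart of the mode-counting formula,

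$$
C_V\ge\tfrac32Nk_B+k_BT^2\,\frac{(d\langle N_i\rangle/dT)^2}{\operatorname{Var}N_i}.
$$

Another simple choice is $\Theta=\sum\omega^2$. For Yukawa interactions it is exact in every phase, through the known proportionality between the squared Einstein frequency and the energy [14]. For the $r^{-12}$ repulsion that governs hot Lennard-Jones argon, it recovers 98% of the excess heat capacity to leading order in density (Sec. V).

The gas reference can be replaced by a neighboring temperature. Let $J$ be the sum of the two relative entropies between $P_{T_1}$ and $P_{T_2}$. Equation (5) gives $J=(\beta_1-\beta_2)(\langle U\rangle_2-\langle U\rangle_1)$, so the mean heat capacity over the interval is

$$
\overline C_V=\frac{E(T_2)-E(T_1)}{T_2-T_1}
=\tfrac32Nk_B+k_B\,\frac{T_1T_2}{(T_2-T_1)^2}\,J.\tag{6}
$$

At constant pressure $p$, the pair $(\Lambda,V)$ determines $U+pV$. Equation (6) and the variational formula, applied to this pair, then give $C_P$.

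One might expect these identities to require ever finer frequency resolution as $N$ grows. This can be avoided. Divide a cubic box into cubic cells, diagonalize the Hessian of the atoms in each cell taken alone, and keep only a histogram of $\omega^2$ for each cell. There are still $3N$ frequencies in total.

**Result 3.** *Let $u$ belong to class (a), with $u=O(r^{-6})$ at large distance and a hard core of any diameter $a>0$ satisfying $\frac43\pi a^3\rho<1$. Fix the number density $\rho$, temperatures $T_1<T_2$, and a tolerance $\eta>0$. There are a cell size and a bin width, both independent of $N$, for which Eq. (6), evaluated on the joint distribution of the histograms, lies between $\overline C_V-\eta Nk_B$ and $\overline C_V$ in all sufficiently large boxes tiled by these cells. The box may have walls or be periodic.*

The core may be much smaller than an atom, so solid and liquid densities are included. No decay of correlations is assumed, and the interval may contain a phase transition.

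These results have three limitations. First, the exact formulas use the joint distribution of the frequencies, which contains more than the mean density of states. We give no estimate of the sampling cost or of the bin width required. Second, Result 1 remains open for the unperturbed Lennard-Jones, Stillinger–Weber, and Johnson Hessians. Since it recovers the whole structure, however, the small perturbation can be confined to $H$, and Eqs. (1) and (3)–(6) then give the heat capacity of the unperturbed model exactly. Third, a periodic box has no surplus of frequencies, so periodic systems are covered by the lower bounds and by Result 3 only.

In summary, instantaneous frequencies determine the structure and energy of almost every snapshot for broad classes of interactions. Their statistics define an instability parameter for which the solid-like and gas-like expression for heat capacity holds without approximation in solids, liquids, and gases. Mode counts and spectral moments enter as trial functions in a variational principle whose optimum is the true heat capacity.

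---

# Supplementary Materials

## I. Shape coordinates and spectral invariants

Use an isometry to place atom 1 at the origin, atom 2 on the positive $x$ axis, atom 3 in the upper half of the $xy$ plane, and atom 4 above that plane. The remaining Cartesian coordinates $q$ range over an open subset of $\mathbb R^D$, where $D=3N-6$, or $D=1$ if $N=2$. Null sets of $q$ correspond to null sets of configurations.

We label the $M=N(N-1)/2$ pairs by $b$ and their lengths by $r_b$. Knowing the spectrum is equivalent to knowing

$$
\Phi=(\operatorname{tr}H,\operatorname{tr}H^2,\dots,\operatorname{tr}H^{3N}).
$$

Sections II–IV prove, for every $N\ge2$, that outside a null set $\Phi$ determines the unordered list of pair distances. For pair potentials this already fixes $U$. Boutin and Kemper [15] proved that almost every configuration of $N\ge5$ points in $\mathbb R^3$ is determined by this list up to isometry and relabeling. Result 1 then follows. The function $\mathcal U$ is measurable, because the good set can be exhausted, up to a null set, by compact sets on whose images $\mathcal U$ is continuous.

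We repeatedly use two elementary facts.

* The space of configurations without coincident atoms is connected. An analytic function on it that is nonzero somewhere is therefore nonzero almost everywhere.
* If a group of eigenvalues is separated from the others, its power sums are analytic functions of $\Phi$. They are contour integrals involving the logarithmic derivative of the characteristic polynomial. Lower bounds on the Jacobian rank of $\Phi$ can thus be checked on such sums.

We write td for transcendence degree over $\mathbb C$. Ax's theorem [11] states that if analytic germs $f_1,\dots,f_n$ are linearly independent over $\mathbb Q$ modulo constants, then

$$
\operatorname{td}\mathbb C(f_1,\dots,f_n,e^{f_1},\dots,e^{f_n})
\ge n+\operatorname{rank}(\partial f_i/\partial q_j).\tag{S1}
$$

The $r_b$ satisfy this hypothesis. A local relation $\sum_b c_br_b=\text{const}$ would extend to all configurations. When only the atoms of pair $b$ coincide, $r_b$ alone is nondifferentiable, so $c_b=0$.

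Put $w_b=e^{-\kappa r_b}$ and $F=\mathbb C(q,r,w)$. The lengths are algebraic over $\mathbb C(q)$ and have Jacobian rank $D$. Equation (S1) therefore gives $\operatorname{td}F=D+M$, so *the $w_b$ are algebraically independent over $\mathbb C(q,r)$.*

Consequently, besides the ordinary derivatives $\partial_i=\partial/\partial q_i$, the field $F$ has a derivation $\delta_\tau$ for each $\tau\in\mathbb R^M$, defined by

$$
\delta_\tau q_i=\delta_\tau r_b=0,\qquad \delta_\tau w_b=\tau_bw_b .
$$

It changes the bond amplitudes without moving the atoms. In class (a), every component of $\Phi$ lies in $F$.

## II. Independent variations of the spectrum

**Lemma.** *In class (a), the $D+1$ vectors $\partial_1\Phi,\dots,\partial_D\Phi,\delta_\tau\Phi$ are linearly independent over $F$ for every $\tau\ne0$.*

*Reduction to adjustable amplitudes.* The trace $\operatorname{tr}H^j$ is a polynomial in $w$ of degree at most $jK$. Its part of degree $jK$ is the same trace for the pair potential $v(r)=A_K(r)e^{-K\kappa r}$. All the derivations preserve degree in $w$, so it suffices to find a nonzero maximal minor for $v$.

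If all these minors vanished, they would vanish as polynomials in $w$, and hence also after each $w_b$ is multiplied by an arbitrary constant. For the energy

$$
\sum_b s_b\,e^{\theta\tau_b}\,v(r_b),
$$

the map $(\mathbf x_1,\dots,\mathbf x_N,\theta)\mapsto\Phi$ would then have rank at most $D$, for all real amplitudes $s_b$ and all configurations.

We show by induction on $N$ that its rank at $\theta=0$ is $D+1$ somewhere, and therefore for almost all positions and amplitudes. Label the atoms so that $\tau_{12}\ne0$, and write $\alpha=v''$ and $\gamma=v'/r$.

*Two atoms.* The nonzero eigenvalues are $2s_{12}e^{\theta\tau_{12}}\alpha$ and, twice, $2s_{12}e^{\theta\tau_{12}}\gamma$. Their ratio behaves as $-K\kappa r$ at large $r$, so it is not constant. Changing $\theta$ rescales both eigenvalues. The rank is therefore two.

*Adding an atom.* For generic positions and amplitudes, the Hessian $H_{N-1}$ of the first $N-1$ atoms has only the three translational zero modes. To see this, keep only the bonds of a chain. The Hessian is then block diagonal in the bond vectors, with nonsingular blocks whenever $\alpha\gamma\neq0$.

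Multiply all amplitudes $s_{iN}$ by a small $\epsilon$. The spectrum splits into two groups. The power sums of the first are analytic in $\epsilon$ and equal those of $H_{N-1}$ at $\epsilon=0$.

The second group consists of the translations and the three motions of atom $N$ relative to the rest. By degenerate perturbation theory, its $j$th power sum divided by $\epsilon^j$ is also analytic. At $\epsilon=0$ it equals

$$
\Big(\frac N{N-1}\Big)^j\operatorname{tr}\mathsf S^j,\qquad
\mathsf S=\sum_{i<N}s_{iN}\,e^{\theta\tau_{iN}}\,\nabla\nabla v(|\mathbf x_N-\mathbf x_i|).
$$

Since $H_{N-1}$ does not depend on $\mathbf x_N$, the limiting Jacobian is block triangular. Its nonzero minors persist for small $\epsilon\ne0$. It remains to show that the eigenvalues of $\mathsf S$, as functions of $\mathbf x_N$, have generic rank three for $N\ge4$ and two for $N=3$. One example suffices.

Put atom $N$ at the origin and atoms $i=1,2,3$ on the three positive axes, at the same distance $r$. Give these bonds distinct nonzero amplitudes $s_i$, and switch off the other bonds of atom $N$. Then $\mathsf S$ is diagonal, with eigenvalues

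$$
\mu_j=\gamma\sum_is_i+(\alpha-\gamma)s_j,
$$

which are simple at large $r$. Moving atom $N$ by $\mathbf y$ shortens bond $i$ by $y_i$ to first order. The accompanying tilt changes only off-diagonal entries of $\mathsf S$. Hence

$$
\frac{\partial\mu_j}{\partial y_i}=-s_i\big[\gamma'+(\alpha'-\gamma')\delta_{ij}\big].
$$

The determinant is $-s_1s_2s_3(\alpha'-\gamma')^2(\alpha'+2\gamma')$. For $N=3$, omit the third neighbor and use the minor $s_1s_2(\alpha'^2-\gamma'^2)$. Both are nonzero at large $r$, where $\gamma'/\alpha'\to0$. This proves the lemma.

## III. Uniqueness for exponential potentials

*Reduction to an analytic map.* By the lemma, $\Phi(q)$ has rank $D$ on an open set of full measure. Cover this set with countably many patches $O$, on each of which some selection $\pi\Phi$ of $D$ components forms an analytic coordinate system.

If $q'\in O$ and $\Phi(q')=\Phi(q)$, then $q'=\psi(q)$, where

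$$
\psi=(\pi\Phi|_O)^{-1}\circ\pi\Phi .
$$

On each connected component of the domain of $\psi$, the analytic map $\Phi\circ\psi-\Phi$ vanishes either identically or only on a null set. Discard these countably many null sets. Every remaining coincidence of spectra belongs to an analytic germ $q'=\psi(q)$ with

$$
\Phi(q')=\Phi(q).\tag{S2}
$$

By the chain rule, $\psi$ is locally invertible. We must show that the lengths $r'_b=r_b(q')$ are a permutation of the $r_b$.

*The lengths are linearly related.* Regard $q'$, $r'$, and $w'_b=e^{-\kappa r'_b}$ as functions of $q$, and let $F'=\mathbb C(q',r',w')$. The rational spans of the $r_b$ and of the $r'_b$, modulo constants, both have dimension $M$. Let $\ell$ be the dimension of their intersection.

Choose a basis $g_j=n_j\cdot r$ of the intersection, with $n_j\in\mathbb Z^M$. Scale it so that each $g_j$ is also an integer combination of the $r'_b$ plus a constant. By Eq. (S2), the field

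$$
F_0=\mathbb C(g_1,\dots,g_\ell,\;e^{-\kappa g_1},\dots,e^{-\kappa g_\ell},\;\Phi)
$$

lies in both $F$ and $F'$.

Apply Eq. (S1) to $2M-\ell$ independent lengths, multiplied by $-\kappa$ and including all the $r_b$. Together with subadditivity of transcendence degree over $F_0$, this gives

$$
2M-\ell+D\le\operatorname{td}(FF')\le2(M+D)-\operatorname{td}F_0 ,
$$

and therefore

$$
\operatorname{td}F_0\le D+\ell.\tag{S3}
$$

Suppose that $\ell<M$. Choose $\tau\ne0$ orthogonal to all the $n_j$, and vectors $\sigma_i$ with $n_j\cdot\sigma_i=\delta_{ij}$. Assume that a combination

$$
\sum_i\xi_i\partial_i+c_0\,\delta_\tau+\sum_jc_j\,\delta_{\sigma_j},
$$

with coefficients in $F$, annihilates $F_0$. Applying it to $g_j$ gives $\sum_i\xi_i\partial_ig_j=0$. Applying it next to $e^{-\kappa g_j}$ gives $c_j=0$ for $j=1,\dots,\ell$. Applying it to $\Phi$ and using the lemma then gives $\xi_i=c_0=0$.

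We have found $D+\ell+1$ independent derivations from $F_0$ to $F$. In characteristic zero, the space of such derivations has dimension $\operatorname{td}F_0$, which contradicts Eq. (S3). Thus $\ell=M$, and

$$
r'=Gr+d
$$

for an invertible rational matrix $G$ and a constant real vector $d$.

*The linear relation is a permutation.* We have $\operatorname{tr}H=2\sum_b\nabla^2u(r_b)$, where $\nabla^2u=\sum_kB_k(r)e^{-k\kappa r}$ with rational $B_k$. Also $B_K\not\equiv0$, because $rv(r)$ is not an affine function. Writing $G_b$ for the rows of $G$, the first component of Eq. (S2) reads

$$
\sum_{b,k}B_k(r_b)\,e^{-k\kappa r_b}
=\sum_{b,k}B_k(r'_b)\,e^{-k\kappa d_b}\,e^{-k\kappa G_b\cdot r}.\tag{S4}
$$

By Sec. I, the exponentials $e^{-\kappa n\cdot r}$ with distinct $n\in\mathbb Q^M$ are linearly independent over $\mathbb C(q,r)$. On each side of Eq. (S4) the exponents with $k\ge1$ are distinct and nonzero. The corresponding nonvanishing terms must therefore match one by one.

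The exponent $KG_b$ occurs on the left. Hence $G_b$ is $t_b$ times a coordinate vector, with $0<t_b\le1$. Invertibility of $G$ makes this assignment a permutation $b\mapsto\hat b$. The term with exponent $Kr_{\hat b}$ occurs on the right, which forces $t_b=1$. Matching its coefficient gives

$$
B_K(r+d_b)\,e^{-K\kappa d_b}=B_K(r)
$$

as an identity between rational functions. Letting $r\to\infty$ yields $d_b=0$. Thus $r'_b=r_{\hat b}$, which proves Result 1 for class (a).

## IV. Uniqueness for general potentials

The argument is a dimension count in the spirit of probabilistic embedding theorems [16]. The additional difficulty is that only the pair potential may be varied, and two configurations may share some distances.

For each compact interval in $(0,\infty)$ with rational endpoints, choose a smooth function $\chi$ supported there and equal to one on its middle half. List all the functions $r\chi$ and $r^2\chi$ as $\phi_1,\phi_2,\dots$. The added pair term is $\tilde u=\sum_jc_j\phi_j$. The $c_j$ are independent and uniform in $[-\epsilon_j,\epsilon_j]$, where $\epsilon_j>0$ and $\sum_j\epsilon_j\|\phi_j\|_{C^{j+2}}$ is as small as desired.

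Call $q$ generic if the potential is $C^3$ near it and its coordinates are algebraically independent over $\mathbb Q$. Almost every $q$ is generic, and its lengths are then distinct. For a set $\mathcal B$ of pairs, let $\operatorname{rk}\mathcal B$ be the rank of the gradients $\nabla r_b$, $b\in\mathcal B$. At a generic point this equals the transcendence degree of those lengths over $\mathbb Q$.

Fix a generic $q$, an integer $n\ge1$, and a partition of the pairs into $\mathcal B_0$ and $\mathcal B_1\ne\emptyset$. Let $Y$ be the set of generic $q'$ that contain all the lengths $r_b(q)$ with $b\in\mathcal B_0$, but no length within $1/n$ of an $r_b(q)$ with $b\in\mathcal B_1$. Countably many such sets cover all generic $q'$ whose list of lengths differs from that of $q$.

Put $h=\operatorname{rk}\mathcal B_1$. The pairs of $q'$ that carry the shared lengths have rank $\operatorname{rk}\mathcal B_0$, because the transcendence degree is the same. Hence $Y$ lies in finitely many manifolds of dimension $D-\operatorname{rk}\mathcal B_0\le h$.

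For each $b\in\mathcal B_1$, select one interval shorter than $1/n$ that has $r_b(q)$ inside its middle half and contains no other length of $q$. Condition on all coefficients except the two belonging to each selected interval. The set $\Phi(Y)$ is now fixed, and it has Hausdorff dimension at most $h$ because $\Phi$ is $C^1$. Meanwhile,

$$
H(q)=H_0+\sum_{b\in\mathcal B_1}\Big[\tilde u''(r_b)\,\nabla r_b\nabla r_b^{\mathsf T}+\tilde u'(r_b)\,\nabla\nabla r_b\Big],
$$

where $H_0$ is fixed and the displayed derivatives of $\tilde u$ have a joint probability density.

We claim that $\Phi(q)$, as a polynomial in these derivatives, has generic rank at least $h+1$. Passing to the terms of highest degree allows us to set $H_0=0$.

Select $h$ matrices $W_j=\nabla r_b\nabla r_b^{\mathsf T}$ with independent gradients, followed by one matrix $W_{h+1}=\nabla\nabla r_b$. All are positive semidefinite, and their partial sums have strictly increasing rank. For the last step, note that a rigid rotation about an axis not parallel to bond $b$ is annihilated by the first $h$ matrices but not by $W_{h+1}$.

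Now add the terms of $\sum_jt_jW_j$ one at a time. At $t_j=0$, with generic positive $t_1,\dots,t_{j-1}$, the nonzero eigenvalues give rank $j-1$ by induction. The sum of the eigenvalues in the zero group has vanishing derivatives in the earlier variables. Its derivative in $t_j$ is $\operatorname{tr}(\Pi W_j)>0$, where $\Pi$ projects onto the kernel. The rank therefore rises by one at each step, proving the claim.

Some $h+1$ components of $\Phi(q)$ consequently have a joint density, so $\Phi(q)\in\Phi(Y)$ has probability zero. Take the countable union over $Y$. The set of $(c,q)$ for which a generic partner with different lengths exists is a projection of a Borel set, and so is measurable. Fubini's theorem shows that, for almost every $\tilde u$, almost no $q$ has such a partner. A countable union over $N$ proves Result 1 for class (b), for all $N$ at once.

## V. Solid and gas limits

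Equation (5) gives

$$
\tfrac32N(1-\mathrm{IP}_*)=\frac{\langle ye^{-y}\rangle_\infty}{\langle e^{-y}\rangle_\infty},\qquad y=\beta(U-U_0)\ge0 .
$$

This is nonnegative, and it vanishes as $\beta\to0$ by dominated convergence. Suppose instead that $\beta\to\infty$ and the container freely holds a ground-state crystallite whose only zero modes are rigid motions. Laplace's method gives the limit $(3N-6)/2$, so $\mathrm{IP}_*\to2/N$.

For $u\propto r^{-n}$ with $n>3$, the trial function $\sum\omega^2$ is proportional to $\sum_br_b^{-n-2}$. To leading order in the virial expansion, two pair sums $\sum_bf(r_b)$ and $\sum_bg(r_b)$ have covariance $\frac12N\rho\int fg\,e^{-\beta u}d^3r$. In units where $\beta u=r^{-n}$,

$$
\int r^{-s}e^{-\beta u}\,d^3r=\frac{4\pi}{n}\,\Gamma\!\Big(\frac{s-3}{n}\Big).
$$

Taking $s=2n$, $2n+2$, and $2n+4$, the recovered fraction of the excess heat capacity is

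$$
R^2=\frac{\Gamma(2-1/n)^2}{\Gamma(2-3/n)\,\Gamma(2+1/n)},
$$

which is approximately $0.98$ for $n=12$.

## VI. Finite resolution in the thermodynamic limit

The relative entropy of distribution 1 with respect to distribution 2 has the variational form

$$
\sup_\varphi\big[\langle\varphi\rangle_1-\ln\langle e^\varphi\rangle_2\big].\tag{S5}
$$

For full configurations the optimum is $\varphi=(\beta_2-\beta_1)U$, and Eq. (6) is exact. Restricting $\varphi$ to functions of the histograms can only lower the supremum. This proves the upper bound in Result 3. For the lower bound we approximate $U$ by a function of the histograms.

Let there be $n$ cells of side $L$, with mean occupation $\nu=N/n=\rho L^3$, and let $U_c$ be the energy within cell $c$. The hard core and the decay of $u$ imply $|U|\le CN$. An atom at depth $z$ in its cell has total interaction at most $C(a+z)^{-3}$ with atoms outside it. Summing over layers of thickness $a$ gives at most $CL^2$ per cell. Given $\zeta>0$, we can therefore fix $L$ so that

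$$
\Big|U-\sum_cU_c\Big|\le\zeta N .
$$

A cell holds a bounded number of atoms, so $|U_c|\le u_*$ for some constant $u_*$.

Consider a Poisson gas of density $\rho$ in one cell, conditioned to have no overlapping cores. Let $\widetilde U_c$ be the conditional mean of $U_c$ given the histogram, so that $|\widetilde U_c|\le u_*$. By Sec. III, $U_c$ is almost surely a function of the cell's spectrum. Martingale convergence then gives $\widetilde U_c\to U_c$ almost surely as the bin width is repeatedly halved.

Call a cell bad if its cores do not overlap and $|\widetilde U_c-U_c|>\zeta\nu$. The Poisson probability $p_0$ of a bad cell can be made arbitrarily small by the choice of bin width. Cells are independent in the Poisson gas. With $f=\zeta\nu/2u_*$, the probability of more than $fn$ bad cells is thus at most $2^np_0^{fn}$. Outside this event, $\widetilde U=\sum_c\widetilde U_c$ satisfies

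$$
|U-\widetilde U|\le\zeta N+\zeta\nu n+2u_*fn=3\zeta N.\tag{S6}
$$

At either temperature, the canonical distribution has density at most $e^{C'N}$ relative to the Poisson gas, with $C'$ independent of the bin width. Three factors contribute:

* Fixing the number of atoms costs $O(\sqrt N)$.
* Excluding overlaps costs at most $(1-\frac43\pi a^3\rho)^{-N}$.
* The normalized Boltzmann factor is at most $e^{2\beta CN}$.

For any prescribed $A$, a bin width independent of $N$ therefore makes Eq. (S6) fail with canonical probability at most $e^{-AN}$.

Both $|U|/N$ and $|\widetilde U|/N$ are bounded independently of the bin width. For sufficiently large $A$, the exceptional event then contributes only $o(1)$ to either term of Eq. (S5). Replacing $U$ by $\widetilde U$ in the optimal $\varphi$ changes each term by at most $3\zeta|\beta_1-\beta_2|N+o(1)$. Adding the two relative entropies gives

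$$
0\le J_{\rm configurations}-J_{\rm histograms}\le12\,\zeta\,|\beta_1-\beta_2|\,N+o(1).
$$

Choosing $\zeta<\eta k_B(T_2-T_1)/12$ and substituting in Eq. (6) proves Result 3.
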